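\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\piQ}{\pi^{\Q}}
\newcommand{\spec}[1]{\mbox{$#1$-spectra}}
\newcommand{\freeG}{\mbox{free-$G$-spectra$/\Q$}}
\newcommand{\tors}[1]{\mbox{tors-$#1$-mod}}

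\begin{document}
\title[The algebraic model for free rational $G$-spectra]{A short proof of the
algebraic model for free rational $G$-spectra for connected compact Lie groups $G$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenlees and Shipley proved that, for a connected compact Lie group $G$, free
rational $G$-spectra are Quillen equivalent to differential graded torsion
modules over $H^*(BG)$. We give a short proof. We first replace $G$ by a
simplicial abelian group with the same rational homology. The equivalence is
then given by a formula: take chains and tensor with $H_*(BG)$, using the Koszul
differential. No ring spectra or Adams spectral sequence are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Free rational $G$-spectra represent the rational cohomology theories on free
$G$-spaces, and their algebraic model is a building block in the models for
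larger categories of $G$-spectra. For a connected compact Lie group $G$ this
model was found by Greenlees and Shipley \cite[Theorem 1.1]{GS11}. It consists
of the differential graded (DG) torsion modules over the polynomial ring
$H^*(BG)$. Their proofs pass through a commutative ring spectrum of cochains on
$BG$ and a long chain of intermediate categories.

This paper gives a short proof of their theorem, with a zig-zag of length two.

\begin{thm}
\label{thm:main}
Let $G$ be a connected compact Lie group. There is a simplicial group $\Gamma$,
and there are Quillen equivalences with left adjoints
$$\freeG \lla \spec{\Gamma} \lra \tors{H^*(BG)}.$$
Consequently $Ho(\freeG)$ and $D(\tors{H^*(BG)})$ are equivalent triangulated
categories.
\end{thm}

The model categories at the two ends are those of \cite{GS11}, and we recall
them in Subsections \ref{subsec:free} and \ref{subsec:tors}. Apart from basic
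facts about model categories of spectra and modules, the proof uses only the
classical results listed in Subsection \ref{subsec:input}.

\begin{convention}
Chains, homology, cohomology and tensor products are taken over $\Q$.
Differentials lower degree, and codegree $n$ means degree $-n$. Groups and
algebras act on the left. We write $\piQ_*$ for stable homotopy groups tensored
with $\Q$, and $[X,Y]=[X,Y]_0$ for maps in a homotopy category. A Quillen
functor and its derived functor are denoted by the same letter.
\end{convention}

\section{Overview.}

\subsection{Strategic summary.}
The homology of $G$ is an exterior algebra $\Lambda$, and Koszul duality turns
DG $\Lambda$-modules into torsion modules over a polynomial ring. One would
therefore like to take the chains on a $G$-spectrum and apply Koszul duality.
The obstacle is that $\Lambda$ acts on these chains only up to homotopy. For an
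abelian group there is no such obstacle, because its chains form a commutative
DG algebra. We therefore change the group before taking chains. This is
possible because $BG$ is rationally a product of Eilenberg--MacLane spaces.

\subsection{Diagrammatic summary.}
We construct left Quillen equivalences
$$\freeG \stackrel{1}{\lla} \spec{\Gamma} \stackrel{2}{\lra} \spec{A}
\stackrel{3}{\lra} \tors{H^*(BG)},$$
where $\Gamma$ is the Kan loop group of $BG$ and $A$ is a simplicial abelian
group. Equivalences (1) and (2) are induction along homomorphisms which are
rational homology isomorphisms (Section \ref{sec:groups}). Equivalence (3) takes
$X$ to $H_*(BG)\tensor C(X)$ with the Koszul differential, where $C(X)$ is the
complex of stable chains (Sections \ref{sec:Koszul} and \ref{sec:chains}). All
three are recognized by the same criterion, Lemma \ref{lem:recognize}.

\subsection{Classical ingredients.}
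\label{subsec:input}
We use the following results.
\begin{enumerate}
\item[(I)] (Borel \cite{Borel}.) The ring $R=H^*(BG)$ is a polynomial ring
$\Q[x_1,\ldots,x_r]$, where $x_i$ has even codegree $n_i\geq 2$. We fix this
notation.
\item[(II)] (Serre \cite{Serre}; see \cite[Theorem 8.6 and \S 15]{FHT}.) For
$n\geq 1$, the ring $H^*(K(\Q,n))$ is free graded commutative on the fundamental
class. If a map $f$ of simply connected spaces is a rational homology
isomorphism, then so is $\Omega f$. For every spectrum $X$, the Hurewicz map
$\piQ_*(X)\lra H_*(X)$ is an isomorphism.
\item[(III)] (Kan; see \cite[Chapter V]{GJ}.) The classifying space functor
$\Wb$, from simplicial groups to simplicial sets with one vertex, takes values
in Kan complexes. Its left adjoint $\Omega$ is a model for the loop space, and
the counit $\Omega\Wb K\lra K$ is a weak equivalence for every $K$.
\item[(IV)] (Eilenberg--MacLane \cite{EM}.) Write $C_*$ for normalized chains and
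$\Ct_*$ for their reduced version. The shuffle product
$\times:\Ct_*(P)\tensor\Ct_*(P')\lra\Ct_*(P\sm P')$ on pointed simplicial sets is
a natural homology isomorphism, and is unital, associative and graded
commutative. In particular $C_*(A)$ is a commutative DG algebra for any
simplicial abelian group $A$.
\end{enumerate}

\subsection{Discussion.}
Greenlees and Shipley gave two proofs. The first \cite{GS11} has six steps,
including two Morita equivalences and a double centralizer theorem proved with
Adams resolutions. The second \cite{GS14} has five steps and covers disconnected
groups as well. It uses modules over $F(EG_+,\bS)$, an Eilenberg--Moore theorem,
the Cellularization Principle and an Adams spectral sequence. Both proofs use
Shipley's comparison of ring spectra with DG algebras \cite{Shipley}, and both
end by comparing cellular modules with torsion modules. Pol and Williamson
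\cite{PW} treat cofree spectra along the lines of \cite{GS14}. Heard \cite{Heard}
gives an $\infty$-categorical proof, valid for connected finite loop spaces,
based on the unipotence theory of \cite{MNN}. These proofs also pass through
modules over the ring spectrum of cochains on $BG$. The argument here needs none
of these comparison theorems. On the other hand, it does not address monoidal
structures or disconnected groups.

The individual ideas are older, and our contribution is to combine them so that
the intermediate categories disappear. The algebra in Section \ref{sec:Koszul} is
the Koszul duality of Bernstein, Gelfand and Gelfand \cite{BGG}, which Goresky,
Kottwitz and MacPherson applied to equivariant cohomology \cite{GKM}. The closest
precedent for Equivalence (3) is the work of Franz on spaces with a torus action
\cite{Franz03}, where $\Lambda$ acts strictly on chains. For non-commutative
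groups Franz uses actions up to homotopy, obtained from cocycles on the
classifying space by an observation of Stasheff \cite{Franz06}. Lemma
\ref{lem:groups} is a rational version of that idea at the level of groups.
Braunack-Mayer \cite{BM} uses spectra with an action of the Kan loop group to
model rational spectra over any simply connected base by comodules, through a
long chain of equivalences modelled on Quillen's. Finally, Lemma
\ref{lem:recognize} is the usual generator argument of Morita theory \cite{SS},
and the stable chain complex of Section \ref{sec:chains} is a standard
construction.

\section{Spectra with a group action.}

This section fixes the topological model categories and gives the criterion for
a Quillen equivalence.

\subsection{Simplicial models.}
A \emph{spectrum} is a sequence of pointed simplicial sets $X_n$ with maps
$\sigma:X_n\sm S^1\lra X_{n+1}$, where $S^1=\Delta^1/\partial\Delta^1$. We use
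the stable model structure of \cite{BF}, localized rationally \cite[4.1.1]{HH}.
It is stable, simplicial and cofibrantly generated. Its weak equivalences are the
$\piQ_*$-isomorphisms, its cofibrations are levelwise injective, and
$[\bS,X]_*=\piQ_*(X)$ for the sphere spectrum $\bS$.

For a simplicial group $\Gamma$, let $\spec{\Gamma}$ be the category of spectra
$X$ with an action $\Gamma_+\sm X\lra X$. Define fibrations and weak equivalences
on underlying spectra. The forgetful functor preserves colimits, and
$\Gamma_+\sm(\cdot)$ preserves cofibrations and acyclic cofibrations of spectra,
so this is a model structure \cite[11.3.2]{HH} whose cofibrations are again
levelwise injective. It is stable, since suspensions and loops are formed on
underlying spectra. We abbreviate $\Gamma_+\sm\bS$ to $\Gamma_+$. By adjunction
$$[\Gamma_+,X]_*=\piQ_*(X).$$
Thus $\Gamma_+$ is small and detects zero objects, so it builds every object of
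the homotopy category using sums and triangles \cite[2.2.1]{SS}.

\subsection{Models for free rational $G$-spectra.}
\label{subsec:free}
As in \cite{GS11}, $\freeG$ denotes the stable model category of orthogonal
$G$-spectra \cite{MM}, cellularized with respect to the shifts of $G_+$ and then
localized rationally. An orthogonal $G$-spectrum $Y$ has an underlying spectrum
$uY$, given by $(uY)_n=\Sing Y(\R^n)$, on which $\Sing G$ acts. By definition,
$f$ is a weak equivalence in $\freeG$ exactly when $uf$ is a
$\piQ_*$-isomorphism.

The one further property we need is that $u$ is a right Quillen functor, with
left adjoint the free functor $G_+\sm(\cdot)$. For the ordinary stable model
structures this holds because $u$ is the composite of three right Quillen
functors: restriction to the trivial group \cite[V.2]{MM}, passage to sequential
spectra \cite[\S 10]{MMSS}, and $\mathrm{Sing}$. It survives cellularization,
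which keeps the fibrations and makes $u$ detect the weak equivalences. It
survives rationalizing both sides, since $G_+\sm(\cdot)$ preserves rational
equivalences between cofibrant spectra \cite[3.3.18]{HH}. The other model used in
\cite{GS11}, rationalized orthogonal spectra with a $G$-action, has the same
properties, so our proof applies to it without change.

\subsection{Recognizing Quillen equivalences.}

\begin{lemma}
\label{lem:recognize}
Let $L:\spec{\Gamma}\lra\bN$ be a left Quillen functor to a stable model
category. Suppose that, in the homotopy categories,
\begin{enumerate}
\item[(a)] if $[L\Gamma_+,Y]_*=0$ then $Y\simeq 0$, and
\item[(b)] the map $L:[\Gamma_+,X]\lra[L\Gamma_+,LX]$ is bijective for every $X$.
\end{enumerate}
Then $L$ is a Quillen equivalence.
\end{lemma}

\begin{proof}
Let $U$ be the derived right adjoint. Condition (b), applied to all shifts of
$X$, says that the unit $X\lra ULX$ is a $\piQ_*$-isomorphism, and hence an
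isomorphism. By a triangle identity, $U$ takes each counit $LUY\lra Y$ to an
isomorphism. The cofibre $Z$ of the counit therefore has
$[L\Gamma_+,Z]_*=[\Gamma_+,UZ]_*=0$, and $Z\simeq 0$ by (a).
\end{proof}

\section{From $G$ to an abelian group.}
\label{sec:groups}

Choose simplicial abelian groups $A_i$ of type $K(\Q,n_i-1)$, and put
$A=A_1\times\cdots\times A_r$. In this section we show that $G$ may be replaced
by $A$. The next lemma is where the hypotheses on $G$ are used.

\begin{lemma}
\label{lem:groups}
There is a simplicial group $\Gamma$ with homomorphisms
$\Sing G\lla\Gamma\lra A$, both of which are rational homology isomorphisms.
\end{lemma}

\begin{proof}
Let $B=\Wb\Sing G$, a model for $BG$, and let $\Gamma=\Omega B$. The first
homomorphism is the counit, which is a weak equivalence by (III).

Since $\Wb A_i$ is a Kan complex of type $K(\Q,n_i)$, the classes $x_i$ are
represented by a map $f:B\lra\prod_i\Wb A_i=\Wb A$. By (I) and (II), $f^*$ takes
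polynomial generators to polynomial generators, so $f$ is a rational homology
isomorphism. Both spaces are simply connected, because $G$ and $A$ are connected.
By (II), $\Omega f$ is a rational homology isomorphism. The second homomorphism
is the composite of $\Omega f$ with the counit $\Omega\Wb A\lra A$.
\end{proof}

\begin{prop}
\label{prop:groups}
Restriction along these homomorphisms gives the right adjoints of Quillen
equivalences
$$\freeG\lra\spec{\Gamma}\lla\spec{A}.$$
\end{prop}

\begin{proof}
Let $K$ be $G$ or $A$, and let $U$ be the corresponding functor. When $K=G$ this
means $u$, with $\Gamma$ acting through $\Sing G$. A left adjoint $L$ is defined
on free objects by $L(\Gamma_+\sm X)=K_+\sm X$, and hence on all objects, since
each is a coequalizer of free ones. The functor $U$ is right Quillen because its
composite with the forgetful functor to spectra is.

We check the conditions of Lemma \ref{lem:recognize}. Condition (a) holds because
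$[L\Gamma_+,Y]_*=\piQ_*(UY)$. The map in (b) is the degree zero part of the map
$\piQ_*(X)\lra\piQ_*(ULX)$ induced by the unit. Both sides take sums to sums and
triangles to long exact sequences, so it suffices to consider the generator
$X=\Gamma_+$. By the Hurewicz isomorphism the map is then
$H_*(\Gamma)\lra H_*(K)$, which is an isomorphism by Lemma \ref{lem:groups}.
\end{proof}

The advantage of $A$ is that its homology acts strictly on chains. Let $\Lambda$
be the exterior algebra on generators $y_1,\ldots,y_r$ of the odd degrees
$n_i-1$, with zero differential.

\begin{lemma}
\label{lem:exterior}
There is a map of DG algebras $\Lambda\lra C_*(A)$ which is a homology
isomorphism.
\end{lemma}

\begin{proof}
By (II), $H_*(A_i)$ has a basis consisting of $1$ and a class of degree $n_i-1$.
Send $y_i$ to a cycle in $C_*(A_i)\subseteq C_*(A)$ representing this class. Since
$C_*(A)$ is graded commutative and $2$ is invertible, this defines a map of DG
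algebras. It takes the monomials in the $y_i$ to the cross products of these
cycles, which give a basis of $H_*(A)$ by the K\"unneth theorem.
\end{proof}

\section{Torsion modules and Koszul duality.}
\label{sec:Koszul}

This section contains all the algebra we need.

\subsection{The model category of torsion modules.}
\label{subsec:tors}
Let $\fm=(x_1,\ldots,x_r)\subseteq R$. The objects of $\tors{R}$ are the DG
$R$-modules in which each element is killed by a power of $\fm$. The basic
example is the graded dual $I=H_*(BG)$ of $R$. It has a basis $x^{-\alpha}$ dual
to the monomials $x^{\alpha}$, and $x^{\beta}x^{-\alpha}$ is $x^{\beta-\alpha}$
if $\beta\leq\alpha$ and zero otherwise.

The weak equivalences of $\tors{R}$ are the homology isomorphisms and the
cofibrations are the injections. Torsion modules are the same as comodules over
the coalgebra $I$, so this is a case of the injective model structure on DG
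comodules \cite[6.3.7]{HKRS}. It is stable, and short exact sequences give
triangles in its homotopy category $D(\tors{R})$.

\begin{lemma}
\label{lem:generates}
If $N$ is a DG torsion module with $[\Q,N]_*=0$, then $N\simeq 0$.
\end{lemma}

\begin{proof}
The class of objects $P$ with $[P,N]_*=0$ is closed under weak equivalences, sums
and triangles. It contains every DG module killed by $\fm$, since such a module
is equivalent to a sum of shifts of $\Q$. By induction it contains the DG
submodules $N_s=\{n\in N\mid\fm^sn=0\}$. Their union is $N$, so there is an exact
sequence
$$0\lra\bigoplus_sN_s\lra\bigoplus_sN_s\lra N\lra 0.$$
Thus $[N,N]_*=0$.
\end{proof}

\subsection{The Koszul construction.}
For a DG $\Lambda$-module $M$, let $T(M)$ be the torsion $R$-module $I\tensor M$
with differential
$$d(a\tensor m)=a\tensor dm+\sum_ix_ia\tensor y_im.$$
This has square zero because the $x_i$ commute, while the $y_i$ square to zero
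and anticommute with each other and with $d$.

\begin{lemma}
\label{lem:Koszul}
\begin{enumerate}
\item[(i)] The functor $T$ preserves colimits, injections and homology
isomorphisms.
\item[(ii)] The map $\Q\lra T(\Lambda)$ with $1\mapsto 1\tensor 1$ is a homology
isomorphism.
\item[(iii)] There is a natural isomorphism $H_0(M)\cong[\Q,T(M)]$, taking the
class of a cycle $z$ to the map $1\mapsto 1\tensor z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Colimits and injections are determined on underlying graded vector spaces. For
homology isomorphisms, filter $I$ by degree. Then $T(M)$ is the union of the
subcomplexes $I_{\leq p}\tensor M$ for $p\geq 0$, and the successive quotients are
$I_p\tensor M$ with differential $1\tensor d$. Apply the five lemma and pass to
the union.

(ii) The complex $T(\Lambda)$ is a tensor product of $r$ complexes, one for each
variable. In each of them $d(x^{-j}\tensor 1)=x^{1-j}\tensor y$ for $j\geq 1$, so
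the homology is spanned by $1\tensor 1$.

(iii) For a DG torsion module $N$, taking the coefficient of $1\in I$ gives an
isomorphism of graded vector spaces
\begin{equation}
\label{eq:cofree}
\Hom_R(N,T(M))\cong\Hom_{\Q}(N,M).
\end{equation}
Its inverse takes $g$ to $n\mapsto\sum_{\alpha}x^{-\alpha}\tensor g(x^{\alpha}n)$,
and the sum is finite since $N$ is torsion. In particular the complex
$\Hom_R(N,T(M))$ is an exact functor of $N$ and of $M$.

We claim that this complex is acyclic when $N$ is. If the $y_i$ act as zero on
$M$, then (\ref{eq:cofree}) is an isomorphism of complexes, and the claim holds
because $N$ is contractible over $\Q$. In general, let $\fn=(y_1,\ldots,y_r)$. The
DG submodules $\fn^sM$ form a finite filtration of $M$, and the $y_i$ act as zero
on its quotients. The claim follows by exactness in $M$.

Now let $N\lra N'$ be an acyclic cofibration. The map
$\Hom_R(N',T(M))\lra\Hom_R(N,T(M))$ is surjective with acyclic kernel, so it is
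surjective on cycles. Thus $T(M)$ is fibrant. All objects are cofibrant and the
usual algebraic cylinder is a cylinder object, so
$[\Q,T(M)]=H_0(\Hom_R(\Q,T(M)))$. Finally, $\Hom_R(\Q,T(M))$ is the subcomplex of
$T(M)$ killed by $\fm$, which is $1\tensor M\cong M$.
\end{proof}

\section{From spectra to torsion modules.}
\label{sec:chains}

It remains to construct Equivalence (3). Let $X$ be an $A$-spectrum. The shuffle
product makes each $\Ct_*(X_n)$ a DG module over $C_*(A)$, and hence over
$\Lambda$ by Lemma \ref{lem:exterior}. Let $s\in\Ct_1(S^1)$ be the nondegenerate
$1$-simplex, and define
$$C(X)_q=\colim_n\Ct_{q+n}(X_n),$$
where the colimit is along the maps $c\mapsto\sigma_*(c\times s)$. These maps
commute with the differential because $s$ is a cycle. They commute with the
action because $\sigma$ is equivariant and the shuffle product is associative.
No signs arise, since $s$ is on the right. Thus $C(X)$ is a DG $\Lambda$-module,
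and its homology is the rational homology $H_*(X)$ of the underlying spectrum. We
put
$$\Phi(X)=T(C(X)).$$

\begin{prop}
\label{prop:Phi}
The functor $\Phi:\spec{A}\lra\tors{R}$ is a left Quillen equivalence.
\end{prop}

\begin{proof}
Colimits of $A$-spectra are formed levelwise, so $C$ preserves colimits. It takes
levelwise injections to injections, and by (II) it takes weak equivalences to
homology isomorphisms. By Lemma \ref{lem:Koszul}(i), $\Phi$ preserves colimits,
cofibrations and all weak equivalences. Since $\spec{A}$ is locally presentable,
$\Phi$ has a right adjoint, and so it is a left Quillen functor.

We check the conditions of Lemma \ref{lem:recognize} for the group $A$. The maps
$\Lambda\lra C_*(A)\lra C(A_+)$ are homology isomorphisms of $\Lambda$-modules,
the first by Lemma \ref{lem:exterior} and the second by the suspension
isomorphism. By Lemma \ref{lem:Koszul}(i) and (ii), the map
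$$e:\Q\lra\Phi(A_+),\qquad 1\mapsto 1\tensor 1,$$
is a weak equivalence. Condition (a) is therefore Lemma \ref{lem:generates}.

For (b), use Lemma \ref{lem:Koszul}(iii) to form the composite
$$\piQ_0(X)=[A_+,X]\stackrel{\Phi}{\lra}[\Phi(A_+),\Phi(X)]
\stackrel{e^*}{\lra}[\Q,\Phi(X)]\cong H_0(X).$$
It is natural in $X$ on the homotopy category, and it takes the identity map of
$A_+$ to $1\in H_0(A)$. The Hurewicz map has the same two properties, so the two
agree by the Yoneda lemma. The composite is therefore bijective by (II). Since
$e^*$ is bijective, so is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:groups} gives left Quillen equivalences from
$\spec{\Gamma}$ to $\freeG$ and to $\spec{A}$. Compose the second with the
equivalence $\Phi$ of Proposition \ref{prop:Phi}. The last assertion follows
because a Quillen equivalence of stable model categories induces a triangulated
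equivalence of homotopy categories \cite[Chapters 6 and 7]{Hovey}.
\end{proof}

\begin{remark}
The two basic free spectra are easy to follow through the equivalence. The cell
$G_+$ corresponds to $\Gamma_+$, to $A_+$, and hence to $\Q$. The spectrum $EG_+$
is weakly equivalent in $\freeG$ to the sphere with trivial action, which both
restriction functors preserve. It therefore corresponds to
$\Phi(\bS)\simeq T(\Q)=H_*(BG)$.
\end{remark}

\end{document}
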